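\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arccot}{arccot}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title[Liouville theorems for 2D MHD without decay]{Liouville theorems for the 2D stationary MHD equations without decay assumptions}
\author{Claude}
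\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 76W05, 35B53, 76D07.}
\keywords{Liouville theorem; magneto-hydrodynamics; Oseen system; Els\"asser variables}

\begin{document}

\begin{abstract}
We prove that a solution of the planar stationary incompressible MHD system with finite Dirichlet integral is constant whenever $|u|+|b|$ stays away from zero at infinity. This covers every non-zero far-field state, with no smallness, integrability or rate of convergence. With no hypothesis at infinity, we show that a non-constant solution must have zero electric field and satisfy $\min\{|u+b|,|u-b|\}\to0$. The main tool is a Liouville theorem for the Oseen system with a variable drift, which follows from an $L_1$ estimate for the vorticity divided by the speed of the drift.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Liouville problem for planar MHD flows}
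This paper concerns entire solutions of the stationary incompressible magneto-hydrodynamic (MHD) system
\begin{equation}\label{eq:mhd}
\left\{
\begin{gathered}
-\Delta u+u\cdot\nabla u+\nabla\pi=b\cdot\nabla b,\\
-\Delta b+u\cdot\nabla b-b\cdot\nabla u=0,\\
\dvg u=\dvg b=0
\end{gathered}
\right.\qquad\text{in }\R^2,
\end{equation}
where $u$ is the velocity, $b$ the magnetic field and $\pi$ the total pressure. The Liouville problem asks whether the condition
\begin{equation}\label{eq:D}
\int_{\R^2}\left(|\nabla u|^2+|\nabla b|^2\right)\dd x<\infty
\end{equation}
forces $u$ and $b$ to be constant.

For the Navier--Stokes system ($b\equiv0$) the answer is positive, by a theorem of Gilbarg and Weinberger \cite{GW}; bounded solutions are also constant \cite{KNSS}. Both proofs use the maximum principle for the vorticity, which is lost in the presence of the Lorentz force.

For the full system, Wang and Wang \cite{WW} proved a Liouville theorem for small magnetic fields; see also \cite{W}. De Nitti, Hounkpe and Schulz \cite{DHS} removed the smallness by exploiting the drift-diffusion equation for the stream function of $b$. They assume instead that $b\in L_2$, or that $u$ and $b$ lie in suitable Lebesgue spaces or in $BMO^{-1}$, and they ask whether \eqref{eq:D} alone is enough. In each of these results at least one of the two fields has to decay in an integral sense.

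In three dimensions, Li and Pan \cite{LP} and Wang and Yang \cite{WY} treated solutions for which one field tends to a non-zero constant and the other to zero. There, Sobolev's inequality places the deviation from the limit in $L_6$, and the $L_p$ theory of the Oseen system can then be applied. In the plane this starting point is missing. Condition \eqref{eq:D} gives no rate of convergence, and by itself it does not even prevent growth or oscillation at infinity.

We prove the Liouville theorem under the sole additional assumption that $|u|+|b|$ is bounded below near infinity. In particular, among solutions with a limit at infinity, the problem is settled for every limit other than $(0,0)$. We also show that \eqref{eq:D} alone restricts the behaviour at infinity of any counterexample: its electric field vanishes and it is asymptotically Alfv\'enic, that is, $\min\{|u+b|,|u-b|\}\to0$. We do not settle the remaining case, which is described in Section \ref{sec:conclusion}.

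Several ingredients are classical. We use the variables of Els\"asser \cite{E} and the inequalities recalled below. Splitting a drift into a compactly supported part and a well-behaved remainder is standard in the Oseen theory \cite{G}. So is the comparison with a solution built by Leray's invading domains \cite{L}; see \cite{Z} for its role in uniqueness questions for scalar equations. Proposition \ref{prop:means} plays the part that the estimates for circular means in \cite{GW,GKR,KR} play for the Navier--Stokes system, although its proof is different.

\subsection{Preliminaries and notation}
We write $B(x_0,R)$ for a disc, $B(R):=B(0,R)$, $B:=B(1)$ and $\|\cdot\|_p:=\|\cdot\|_{L_p(\R^2)}$. The average of $f$ over $\Omega$ is $[f]_\Omega$, and $\|f\|_{BMO}$ is the supremum of $\fint_\Omega|f-[f]_\Omega|\dd x$ over all discs $\Omega$. By Poincar\'e's inequality,
\begin{equation}\label{eq:bmo}
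\|f\|_{BMO}\le C\sup_{x_0,r}\frac1r\int_{B(x_0,r)}|\nabla f|\dd x\le C\|\nabla f\|_2 .
\end{equation}
We set $v^\perp:=(-v_2,v_1)$, $\nabla^\perp:=(-\partial_2,\partial_1)$, $v\times w:=v^\perp\cdot w$ and $\curl v:=\partial_1v_2-\partial_2v_1$. Limits as $|x|\to\infty$ are uniform in the direction. The letter $C$ denotes absolute constants unless a dependence is displayed.

Fix $\eta\in C_0^\infty(B(2))$ with $0\le\eta\le1$ and $\eta=1$ on $B$, and put $\eta_R:=\eta(\cdot/R)$. Fix also a radial function $0\le\varphi\in C_0^\infty(\{1<|y|<2\})$ with integral one. We use the smoothed circular means and the annuli
\[
\langle f\rangle_{x_0}(r):=\int_{\R^2}\varphi(y)f(x_0+ry)\dd y,\qquad
\Omega_{x_0}(r):=\{r/8<|x-x_0|<8r\},
\]
and omit the index when $x_0=0$.

Three known inequalities will be needed. The first is Kato's inequality \cite{K}: for smooth $\zeta$,
\begin{equation}\label{eq:kato}
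\Delta|\zeta|\ge(\sgn\zeta)\Delta\zeta\qquad\text{in }\mathcal D'(\R^2).
\end{equation}
The second combines the div-curl lemma of Coifman, Lions, Meyer and Semmes \cite{CLMS} with the duality between $\mathcal H^1$ and $BMO$. If $f\in BMO$ and $w\in L_2$ are smooth and $\dvg w=0$, then
\begin{equation}\label{eq:clms}
\left|\int_{\R^2}f\,w\cdot\nabla\xi\dd x\right|\le C\|f\|_{BMO}\|w\|_2\|\nabla\xi\|_2\qquad\forall\xi\in C_0^\infty(\R^2).
\end{equation}
The third is the trace inequality of Meyers and Ziemer \cite{MZ}. If a non-negative measure $\mu$ satisfies $\mu(B(x_0,r))\le Mr$ for all discs, then
\begin{equation}\label{eq:mz}
\int_{\R^2}|f|\dd\mu\le CM\|\nabla f\|_1\qquad\forall f\in C_0^\infty(\R^2).
\end{equation}

\subsection{Outline of the paper}
The results are stated in Section \ref{sec:main}. Each of the Els\"asser fields $z^\pm:=u\pm b$ solves a linear Oseen system whose drift is the other one:
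\begin{equation}\label{eq:els}
-\Delta z^\pm+z^\mp\cdot\nabla z^\pm+\nabla\pi=0,\qquad\dvg z^\pm=0 .
\end{equation}
Section \ref{sec:oseen} studies such a system, with unknown $v$ and drift $a$. The main observation is that $\zeta=\curl v$ satisfies
\[
\dvg\left(\zeta\,\frac a{|a|}\right)=\frac{\Delta\zeta}{|a|}+O\left(\frac{|\nabla a|\,|a\cdot\nabla v|}{|a|^2}\right).
\]
The error involves only the derivative of $v$ along the drift, and this derivative is controlled by $\|v\|_{BMO}$. Kato's inequality then closes an estimate in $BMO$, so that no decay of $v$ is required. Section \ref{sec:proofs} contains the proofs of the theorems, Section \ref{sec:conclusion} describes what remains open, and Appendix \ref{sec:app} contains two elementary lemmas.

\section{Main results}\label{sec:main}

\begin{definition}[D-solutions]
A pair $(u,b)$ is a D-solution if it is smooth, solves \eqref{eq:mhd} with some pressure $\pi$, and satisfies \eqref{eq:D}.
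\end{definition}

\begin{remark}
Weak solutions satisfying \eqref{eq:D} are smooth, and for them the condition $\dvg b=0$ follows from the other equations; see \cite[Sections 2 and 3]{DHS}.
\end{remark}

Our first result is the following.

\begin{theorem}\label{thm:main}
Let $(u,b)$ be a D-solution such that
\[
\liminf_{|x|\to\infty}\big(|u(x)|+|b(x)|\big)>0 .
\]
Then $u$ and $b$ are constant.
\end{theorem}

The fields are not assumed to be bounded or to converge. If $(u,b)\to(u_\infty,b_\infty)\ne(0,0)$, the theorem gives $(u,b)\equiv(u_\infty,b_\infty)$ for every relative position of the two vectors, including the Alfv\'enic case $u_\infty=\pm b_\infty$.

The second equation in \eqref{eq:mhd} reads $\nabla^\perp(u\times b-\curl b)=0$. Hence
\begin{equation}\label{eq:c0}
\curl b-u\times b=c_0
\end{equation}
for some constant $c_0$, the electric field. In \cite{DHS} it is shown that $c_0=0$ if $u$ or $b$ belongs to $BMO^{-1}$. Our second result shows that $c_0=0$ for every non-constant D-solution.

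\begin{theorem}\label{thm:main2}
Let $(u,b)$ be a D-solution for which at least one of the following holds:
\begin{enumerate}
\item $c_0\ne0$;
\item $\displaystyle\limsup_{|x|\to\infty}\,\min\{|u(x)+b(x)|,|u(x)-b(x)|\}>0$.
\end{enumerate}
Then $u$ and $b$ are constant.
\end{theorem}

Note that the second condition concerns only one sequence of points. Together, the two theorems give the following alternative.

\begin{corollary}\label{cor}
Let $(u,b)$ be a D-solution, and suppose that at least one of $|u|$, $|b|$ has a limit in $[0,\infty]$ as $|x|\to\infty$. Then either $u$ and $b$ are constant, or both tend to zero.
\end{corollary}

Both theorems rest on a linear result for the Oseen system
\begin{equation}\label{eq:oseen}
-\Delta v+a\cdot\nabla v+\nabla\pi=0,\qquad\dvg v=\dvg a=0\qquad\text{in }\R^2 .
\end{equation}

\begin{theorem}\label{thm:linear}
Let $a,v,\pi$ be smooth and satisfy \eqref{eq:oseen}, with $\nabla a,\nabla v\in L_2(\R^2)$. If
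\[
\liminf_{|x|\to\infty}|a(x)|>0,
\]
then $v$ is constant.
\end{theorem}

\section{Properties of the Oseen system with a variable drift}\label{sec:oseen}

Throughout this section $a,v,\pi$ are smooth and satisfy \eqref{eq:oseen}, and $\nabla a,\nabla v\in L_2(\R^2)$. Put $\zeta:=\curl v$ and $g_{ij}:=\partial_ia\cdot\nabla v_j$. Taking the divergence and the curl of \eqref{eq:oseen} gives
\begin{equation}\label{eq:vort}
-\Delta\pi=g_{11}+g_{22},\qquad \Delta\zeta-a\cdot\nabla\zeta=g:=g_{12}-g_{21}.
\end{equation}
We begin with a bound that involves $v$ only through its $BMO$ norm.

\begin{lemma}[Second derivatives and the convective term]\label{lm:H2}
We have
\[
\|\nabla^2v\|_2+\|a\cdot\nabla v\|_2\le CN,\qquad\text{where }N:=\|\nabla a\|_2\|v\|_{BMO}.
\]
\end{lemma}

\begin{proof}
Since $\partial_ia$ is divergence free, \eqref{eq:clms} yields
\begin{equation}\label{eq:gij}
\left|\int_{\R^2}g_{ij}\,\xi\dd x\right|=\left|\int_{\R^2}v_j\,\partial_ia\cdot\nabla\xi\dd x\right|\le CN\|\nabla\xi\|_2\qquad\forall\xi\in C_0^\infty(\R^2).
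\end{equation}
Test the vorticity equation with $\zeta\eta_R^2$ and set $X_R:=\|\nabla(\eta_R\zeta)\|_2$. Then
\[
X_R^2=\|\zeta\nabla\eta_R\|_2^2+\int_{\R^2}\zeta^2\eta_R\,a\cdot\nabla\eta_R\dd x-\int_{\R^2}g\,\zeta\eta_R^2\dd x .
\]
As $R\to\infty$, we have $\|\zeta\nabla\eta_R\|_2\to0$, and $\|a\cdot\nabla\eta_R\|_4\le C(a)R^{-1/2}\sqrt{\log R}\to0$ by Lemma \ref{lm:means}(3). Ladyzhenskaya's inequality gives $\|\eta_R\zeta\|_4\le C\|\zeta\|_2^{1/2}X_R^{1/2}$. With \eqref{eq:gij} we find
\[
X_R^2\le o(1)\big(1+X_R^{1/2}\big)+CN\big(X_R+o(1)\big).
\]
Thus $\|\nabla\zeta\|_2\le CN$. By Plancherel's theorem, $\|\nabla^2v\|_2=\|\nabla\zeta\|_2$.

Next, by \eqref{eq:gij} and the Riesz representation theorem, there is $\pi_0$ with $\Delta\pi_0=\Delta\pi$ and $\|\nabla\pi_0\|_2\le CN$. The field
\[
\nabla(\pi-\pi_0)=\Delta v-a\cdot\nabla v-\nabla\pi_0
\]
is harmonic. By Lemma \ref{lm:means}(3), its average over $B(x_0,R)$ is $O(R^{-1}\sqrt{\log R})$ for each $x_0$, so it vanishes identically. Hence $a\cdot\nabla v=\Delta v-\nabla\pi_0$, and the lemma follows.
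\end{proof}

The next proposition is the heart of the paper.

\begin{proposition}[Liouville theorem for slowly varying drifts]\label{prop:small}
There is an absolute constant $\eps_0>0$ with the following property. If $|a|\ge1$ in $\R^2$ and $\|\nabla a\|_2\le\eps_0$, then $v$ is constant.
\end{proposition}

\begin{proof}
Put $\eps:=\|\nabla a\|_2\le1$, so that $N=\eps\|v\|_{BMO}$, and let
\[
e:=\frac a{|a|},\qquad n:=e^\perp,\qquad F:=a\cdot\nabla v,\qquad M:=\sup_{x_0,r}\frac1r\int_{B(x_0,r)}|\zeta|\dd x .
\]
Note that $\|\nabla e\|_2\le\eps$ and $M\le C\|\zeta\|_2<\infty$. We shall prove that $M\le CN$.

\step{Step 1 (A divergence identity).}
In the orthonormal frame $(e,n)$, the gradient of $v$ is determined by $e\cdot\nabla v=F/|a|$ and the relations
\[
n\cdot(n\cdot\nabla v)=-e\cdot(e\cdot\nabla v),\qquad e\cdot(n\cdot\nabla v)=n\cdot(e\cdot\nabla v)-\zeta .
\]
These express $\dvg v=0$ and $\curl v=\zeta$. Since $|a|\ge1$, it follows that
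\begin{equation}\label{eq:grad}
|\nabla v_j+\zeta e_j\,n|\le C|F|,\qquad j=1,2 .
\end{equation}
Insert this in the definition of $g$. Because $e_1\partial_2-e_2\partial_1=n\cdot\nabla$ and $\dvg a=0$, we obtain
\[
g=\zeta\,n\cdot(n\cdot\nabla a)+O(|\nabla a||F|)=-\zeta\,e\cdot\nabla|a|+O(|\nabla a||F|).
\]
On the other hand, $|a|\dvg(\zeta e)=a\cdot\nabla\zeta-\zeta\,e\cdot\nabla|a|$. Therefore \eqref{eq:vort} becomes
\[
\dvg(\zeta e)=\frac{\Delta\zeta}{|a|}+h,\qquad |h|\le C|\nabla a||F| .
\]
Multiplying by $\sgn\zeta$ and using \eqref{eq:kato}, we get $\dvg(|\zeta|e)\le|a|^{-1}\Delta|\zeta|+|h|$ in the sense of distributions. For $\chi\in C_0^\infty(\R^2)$ with $0\le\chi\le1$, this gives
\begin{align*}
-\int|\zeta|\,e\cdot\nabla\chi\dd x&\le\int\chi\Big(|h|-\nabla|\zeta|\cdot\nabla\frac1{|a|}\Big)\dd x+\int|\zeta|\Big(\frac{\Delta\chi}{|a|}+\nabla\frac1{|a|}\cdot\nabla\chi\Big)\dd x .
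\end{align*}
By Lemma \ref{lm:H2}, we conclude that
\begin{equation}\label{eq:flux}
-\int_{\R^2}|\zeta|\,e\cdot\nabla\chi\dd x\le C\eps N+\int_{\R^2}|\zeta||\Delta\chi|\dd x+\eps\|\zeta\nabla\chi\|_2 .
\end{equation}

\step{Step 2 (A weight that decreases along the drift).}
Fix a disc of radius $r\ge1$. After a translation, it is $B(r)$. Define
\[
\rho:=\sqrt{r^2+|x|^2},\qquad E:=\langle e\rangle(\rho),\qquad E':=\langle e\rangle'(\rho),\qquad \xi:=\frac{E\cdot x}\rho .
\]
Since $|e|=1$, Lemma \ref{lm:means} gives $1-C\eps\le|E|\le1$, $\rho|E'|\le C\eps$ and $|\nabla^k\xi|\le C\rho^{-k}$ for $k=1,2$. Moreover,
\[
\nabla\xi=\frac1\rho\Big(E-\frac{(E\cdot x)x}{\rho^2}\Big)+\frac{(E'\cdot x)x}{\rho^2}.
\]
If $\eps_0$ is small, then $|\nabla\xi|\le2/\rho$ everywhere, and at points where $|\xi|\le4/5$ we have
\[
E\cdot\nabla\xi\ge\frac{|E|^2-\xi^2-C\eps}\rho\ge\frac1{3\rho}.
\]
At such points, therefore,
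\[
e\cdot\nabla\xi\ge\frac1\rho\Big(\frac13-2|e-E|\Big)\ge\frac1\rho\Big(\frac16-6|e-E|^2\Big).
\]
Choose a smooth non-increasing function $H:\R\to[0,1]$ with $H'\le-1/2$ on $[-3/4,3/4]$ and $H'=0$ outside $[-4/5,4/5]$. In $B(r)$ we have $|\xi|\le1/\sqrt2<3/4$. Hence
\begin{equation}\label{eq:weight}
-e\cdot\nabla H(\xi)\ge\frac1{Cr}\,\mathbf 1_{B(r)}-C\,\frac{|e-E|^2}\rho\qquad\text{in }\R^2 .
\end{equation}

\step{Step 3 (Large discs).}
We apply \eqref{eq:flux} with $\chi=\eta_RH(\xi)$, where $R>r$. This function satisfies $|\nabla^k\chi|\le C\rho^{-k}$ for $k=1,2$.

Let $\Omega$ be either $B(r)$, with $s=r$, or one of the annuli $\{s<|x|<2s\}$, with $s=2^kr$ and $k\ge0$. Then $\|\zeta\|_{L_1(\Omega)}\le2Ms$, and Poincar\'e's inequality gives
\begin{equation}\label{eq:poinc}
\|\zeta\|_{L_2(\Omega)}\le\frac Cs\|\zeta\|_{L_1(\Omega)}+Cs\|\nabla\zeta\|_{L_2(\Omega)} .
\end{equation}
Summing over these sets, we find
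\[
\int_{\R^2}\frac{|\zeta|}{\rho^2}\dd x\le\frac{CM}r,\qquad \Big\|\frac\zeta\rho\Big\|_2\le C\Big(\frac Mr+N\Big).
\]
So the right-hand side of \eqref{eq:flux} is at most $C(\eps N+M/r)$.

The error term in \eqref{eq:weight} is handled by \eqref{eq:mz}, with $\mathrm d\mu=|\zeta|\dd x$ and $f=\eta_R|e-E|^2/\rho$. By Lemma \ref{lm:means}(4),
\[
\int_{\R^2}|\zeta|\,\eta_R\frac{|e-E|^2}\rho\dd x\le CM\int_{\R^2}\Big(\frac{|e-E|^2}{\rho^2}+|\nabla e|^2+|E'|^2\Big)\dd x\le C\eps^2M .
\]
Finally, $\int|\zeta||\nabla\eta_R|\dd x\le C\|\zeta\|_{L_2(\{|x|>R\})}\to0$ as $R\to\infty$. Combining \eqref{eq:flux} and \eqref{eq:weight}, we arrive at
\begin{equation}\label{eq:large}
\frac1r\int_{B(x_0,r)}|\zeta|\dd x\le C\Big(\eps N+\eps M+\frac Mr\Big)\qquad\forall x_0\in\R^2,\ r\ge1 .
\end{equation}

\step{Step 4 (Conclusion).}
Let $r_*\ge1$. For $r\le r_*$, the Cauchy--Schwarz inequality and \eqref{eq:poinc} give
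\[
\frac1r\int_{B(x_0,r)}|\zeta|\dd x\le C\|\zeta\|_{L_2(B(x_0,r_*))}\le\frac C{r_*}\int_{B(x_0,r_*)}|\zeta|\dd x+Cr_*N .
\]
Together with \eqref{eq:large}, this shows that
\[
M\le C_1\Big(\eps M+\frac M{r_*}+r_*N\Big)
\]
for an absolute constant $C_1\ge1$. Taking $r_*=4C_1$ and $\eps_0\le1/(4C_1)$, we obtain $M\le CN$. Now \eqref{eq:bmo}, \eqref{eq:grad} and Lemma \ref{lm:H2} yield
\[
\|v\|_{BMO}\le C(M+\|F\|_2)\le CN=C\eps\|v\|_{BMO}.
\]
Since $\|v\|_{BMO}$ is finite, it vanishes if $\eps_0$ is small enough.
\end{proof}

The last result of this section needs no lower bound on the drift. For a general field with finite Dirichlet integral, the increments of its means between dyadic radii are only square summable. For solutions of \eqref{eq:oseen} they are summable, once weighted by the size of the drift.

\begin{proposition}[Variation of the circular means]\label{prop:means}
Let $x_0\in\R^2$ and $1\le r_1<r_2$. Set $A:=\langle a\rangle_{x_0}$, $V:=\langle v\rangle_{x_0}$, $\Omega:=\{r_1/8<|x-x_0|<8r_2\}$ and
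\[
\eps^2:=\int_\Omega\big(|\nabla a|^2+|\nabla v|^2\big)\dd x,\qquad \delta(r)^2:=\int_{\Omega_{x_0}(r)}\big(|\nabla a|^2+|\nabla v|^2\big)\dd x .
\]
Then
\begin{equation}\label{eq:var}
\int_{r_1}^{r_2}|A(r)||V'(r)|\dd r\le C\eps\big(1+\eps+|A(r_1)|\big)+C\delta(r_2)|A(r_2)| .
\end{equation}
\end{proposition}

\begin{proof}
We may take $x_0=0$. Denote the right-hand side of \eqref{eq:var}, without the constant $C$, by $\mathcal R$. Note that $\delta\le\eps$ on $[r_1,r_2]$ and $\int_{r_1}^{r_2}\delta(r)^2\dd r/r\le C\eps^2$.

Let $\hat x:=x/|x|$. In polar coordinates, $\dvg v=0$ gives $\partial_rv=\zeta\hat x^\perp+|x|^{-1}(\partial_\theta v)^\perp$. The last term has zero mean on circles, so
\begin{equation}\label{eq:Vprime}
V'(r)=\frac1{r^3}\int_{\R^2}\varphi(x/r)\,\zeta(x)\,x^\perp\dd x .
\end{equation}
We estimate $A\times V'$ and $A\cdot V'$ separately.

\step{Step 1 (The transversal component).}
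Let $\Phi\in C_0^\infty(\R^2)$ be the radial function with $\nabla\Phi(y)=\varphi(y)y$, and put $\Phi_r:=\Phi(\cdot/r)$. Using \eqref{eq:Vprime}, integrating by parts, and testing \eqref{eq:oseen} with $\nabla^\perp\Phi_r$, we get
\begin{align*}
r\,A(r)\times V'(r)&=\int\zeta\,A(r)\cdot\nabla\Phi_r\dd x=\int\big(A(r)\cdot\nabla v\big)\cdot\nabla^\perp\Phi_r\dd x\\
&=\int\big((A(r)-a)\cdot\nabla v\big)\cdot\nabla^\perp\Phi_r\dd x-\int\nabla v:\nabla\nabla^\perp\Phi_r\dd x .
\end{align*}
Since $\nabla\Phi_r$ is supported in $\{r<|x|<2r\}$, Lemma \ref{lm:means}(2) bounds this by $C\delta(r)^2+C\delta(r)/r$. Hence
\begin{equation}\label{eq:perp}
\int_{r_1}^{r_2}|A\times V'|\dd r\le C(\eps^2+\eps).
\end{equation}

\step{Step 2 (An angular weight).}
We use a regularised version of the angle between $x$ and $A(|x|)$. For $t>0$, define $\tau(t)>0$ by
\[
\tau(t)^2:=\frac1t+\int_\Omega\big(|\nabla a|^2+|\nabla v|^2\big)\frac{t|y|}{t^2+|y|^2}\dd y .
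\]
Differentiation under the integral sign and Lemma \ref{lm:means}(1) show that
\begin{equation}\label{eq:tau}
t|\tau'|+t^2|\tau''|+t|A'|+t^2|A''|\le C\tau\qquad\text{for }t\in[r_1/2,4r_2].
\end{equation}
Let $G:=\{r_1/2\le|x|\le4r_2\}$. In this step and the next, $A$ and $\tau$ are evaluated at $|x|$. Fubini's theorem and Lemma \ref{lm:means}(4) give
\begin{equation}\label{eq:hardy}
\int_G\frac{\tau^2+|a-A|^2}{|x|^2}\dd x\le C(1+\eps^2).
\end{equation}
On $G$, define
\[
p:=A\cdot\hat x,\qquad q:=A\cdot\hat x^\perp,\qquad s:=\sqrt{q^2+\tau^2},\qquad \chi:=\arccot(p/s),
\]
so that $0<\chi<4$. The function $\chi$ is the angle between $Y:=(p,q,\tau)\in\R^3$ and the first coordinate axis. As a function of $Y$, this angle has gradient of size $1/|Y|$ and Hessian of size at most $C/(s|Y|)$. By \eqref{eq:tau}, $|\nabla^kY|\le C|Y||x|^{-k}$ for $k=1,2$, and $|\partial_rY|\le C\tau/|x|$. Consequently,
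\begin{equation}\label{eq:chi}
|\nabla\chi|\le\frac C{|x|},\qquad|\nabla^2\chi|\le\frac{C|Y|}{\tau|x|^2},\qquad|\partial_r\chi|\le\frac{C\tau}{|Y||x|}.
\end{equation}
From $\partial_\theta p=q$ and $\partial_\theta q=-p$ we compute $\partial_\theta\chi=-q/s$. Therefore
\[
-A\cdot\nabla\chi=\frac{q^2}{s|x|}-p\,\partial_r\chi .
\]
Since $q^2/s\ge|q|-\tau$, it follows that
\begin{equation}\label{eq:mono}
-a\cdot\nabla\chi\ge\frac{|q|-C\tau-C|a-A|}{|x|}\qquad\text{in }G .
\end{equation}

\step{Step 3 (A weighted $L_1$ bound for the vorticity).}
By \eqref{eq:kato} and \eqref{eq:vort}, we have $\Delta|\zeta|-a\cdot\nabla|\zeta|\ge-|g|$. We test this with $\chi\vartheta$, where $\vartheta:=\eta_{2r_2}-\eta_{r_1/2}$. The cut-off $\vartheta$ is non-negative, is supported in $G$, and equals one for $r_1\le|x|\le2r_2$. We obtain
\[
-\int_G|\zeta|\vartheta\,a\cdot\nabla\chi\dd x\le4\int_G|g|\dd x+4\int_G|\zeta||a||\nabla\vartheta|\dd x+\int_G|\zeta||\Delta(\chi\vartheta)|\dd x .
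\]
The first term on the right is at most $C\eps^2$. By Lemma \ref{lm:means}(2), the second is at most
\[
C\sum_{i=1,2}\delta(r_i)\big(|A(r_i)|+\delta(r_i)\big)\le C\mathcal R .
\]
For the third, \eqref{eq:chi} and $\tau\ge|x|^{-1/2}$ give $|\Delta(\chi\vartheta)|\le C|Y||x|^{-3/2}$. By Lemma \ref{lm:means}(3),
\[
|Y|\le C\big(1+|A(r_1)|+\eps\sqrt{\log4|x|}\big)\qquad\text{in }G .
\]
As $G\subset\{|x|\ge1/2\}$, the Cauchy--Schwarz inequality bounds the third term by $C\mathcal R$ as well. Using \eqref{eq:mono} and \eqref{eq:hardy} on the left-hand side, we conclude that
\begin{equation}\label{eq:L1}
\int_{\{r_1<|x|<2r_2\}}\frac{|\zeta||q|}{|x|}\dd x\le C\mathcal R .
\end{equation}

\step{Step 4 (The parallel component).}
For $r<|x|<2r$ we have $|A(|x|)-A(r)|\le C\delta(r)$. Hence, by \eqref{eq:Vprime},
\[
|A(r)\cdot V'(r)|\le\frac C{r^2}\int_{\{r<|x|<2r\}}|\zeta||q|\dd x+\frac{C\delta(r)^2}r .
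\]
Integrating over $[r_1,r_2]$ and using \eqref{eq:L1} gives $\int_{r_1}^{r_2}|A\cdot V'|\dd r\le C\mathcal R$. Together with \eqref{eq:perp}, this proves \eqref{eq:var}.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

We start with the linear result.

\begin{proof}[Proof of Theorem \ref{thm:linear}]
System \eqref{eq:oseen} is invariant under $(a,v,\pi)\mapsto(\lambda a,v,\lambda\pi)(\lambda\,\cdot)$ for $\lambda>0$. We may thus assume that $|a|\ge3$ outside some disc. By Lemma \ref{lm:modify}, there is a divergence-free $d\in C_0^\infty(\R^2;\R^2)$ such that $\tilde a:=a+d$ satisfies $|\tilde a|\ge1$ and $\|\nabla\tilde a\|_2\le\eps_0$. The field $v$ solves
\begin{equation}\label{eq:forced}
-\Delta v+\tilde a\cdot\nabla v+\nabla\pi=f,\qquad f:=d\cdot\nabla v\in C_0^\infty(\R^2;\R^2).
\end{equation}

We construct a second solution with the same force $f$. For large $k$, the Lax--Milgram lemma gives a divergence-free $w_k\in H^1_0(B(k))$ that solves the Oseen system in $B(k)$ with drift $\tilde a$ and force $f$. Extend it by zero. Testing the equation with $w_k$, we find
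\[
\|\nabla w_k\|_2^2=\int_{\R^2}f\cdot w_k\dd x=-\int_{\R^2}(d\cdot\nabla w_k)\cdot v\dd x .
\]
Since $|d||v|\in L_2$, the sequence $\nabla w_k$ is bounded in $L_2$. Along a subsequence, $\nabla w_k\rightharpoonup\nabla w$ for some $w\in H^1_{loc}(\R^2)$. The equation involves $w_k$ only through its gradient. Hence $w$ is a divergence-free solution of \eqref{eq:forced} with some pressure, and it is smooth by interior regularity for the Stokes system. By lower semicontinuity,
\[
\|\nabla w\|_2^2\le-\int_{\R^2}(d\cdot\nabla w)\cdot v\dd x .
\]
Proposition \ref{prop:small}, applied to $v-w$ with the drift $\tilde a$, shows that $\nabla w=\nabla v$. Therefore
\[
\|\nabla v\|_2^2\le-\frac12\int_{\R^2}d\cdot\nabla|v|^2\dd x=0 .\qedhere
\]
\end{proof}

\begin{remark}\label{rem:one}
If $(u,b)$ is a D-solution and one of $|z^+|$, $|z^-|$ is bounded below near infinity, then $u$ and $b$ are constant. Indeed, suppose this holds for $z^-$. Theorem \ref{thm:linear} and \eqref{eq:els} show that $z^+$ is constant. Lemma \ref{lm:H2} with $a=z^+$ then gives $\nabla^2z^-=0$, and so $z^-$ is constant by \eqref{eq:D}.
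\end{remark}

We prove Theorem \ref{thm:main2} next, because Theorem \ref{thm:main} depends on it.

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Write $Z^\pm_{x_0}:=\langle z^\pm\rangle_{x_0}$ and $Z^\pm:=Z^\pm_0$. By \eqref{eq:els}, the results of Section \ref{sec:oseen} apply to both pairs $(a,v)=(z^\mp,z^\pm)$. Let $\delta(r)$ be as in Proposition \ref{prop:means}, with centre $0$. Then $\delta(r)\to0$ as $r\to\infty$.

\step{Step 1 (Means about the origin).}
Since $\int_1^\infty\delta(r)^2\dd r/r<\infty$, there are radii $r_k\to\infty$ with $\delta(r_k)^2\log r_k\to0$. By Lemma \ref{lm:means}(3), $|Z^\pm(r)|=O(\sqrt{\log r})$, and so $\delta(r_k)|Z^\pm(r_k)|\to0$. Applying \eqref{eq:var} on $[1,r_k]$ and letting $k\to\infty$, we obtain
\begin{equation}\label{eq:sum}
\int_1^\infty\Big(|Z^-||(Z^+)'|+|Z^+||(Z^-)'|\Big)\dd r<\infty .
\end{equation}
In particular, the limit
\[
\ell:=\lim_{r\to\infty}|Z^+(r)||Z^-(r)|
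\]
exists and is finite. If $\ell>0$, we may divide the integrand in \eqref{eq:sum} by $|Z^+||Z^-|$ for large $r$. Then $\log|Z^\pm|$ have finite variation near infinity, so both $|Z^+|$ and $|Z^-|$ have positive limits.

\step{Step 2 (Means about a distant point).}
Let $|x_0|$ be large and put $R:=|x_0|/16$. By Lemma \ref{lm:H2}, $\nabla z^\pm\in H^1(\R^2)$. Sobolev's inequality on $B(x_0,2)$ and Poincar\'e's inequality on $\Omega(|x_0|)$ give, respectively,
\begin{equation}\label{eq:ends}
Z^\pm_{x_0}(1)-z^\pm(x_0)\to0,\qquad Z^\pm_{x_0}(R)-Z^\pm(|x_0|)\to0\qquad\text{as }|x_0|\to\infty .
\end{equation}

Fix $c>0$. We claim that the following holds for all sufficiently large $|x_0|$. If, for some $r_*\in[1,R]$, both numbers $m^\pm:=|Z^\pm_{x_0}(r_*)|$ are at least $c$, then
\begin{equation}\label{eq:claim}
\tfrac12m^\pm\le|Z^\pm_{x_0}(r)|\le2m^\pm\qquad\forall r\in[1,R].
\end{equation}
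To see this, let $[r_1,r_2]\subset[1,R]$ be the largest interval containing $r_*$ on which the inequalities in \eqref{eq:claim} hold for both signs. Let $\eps$ be the $L_2$ norm of $(\nabla z^+,\nabla z^-)$ on $B(x_0,|x_0|/2)$, which tends to zero as $|x_0|\to\infty$. When $\eps\le1$, \eqref{eq:var} yields
\[
\frac{m^\mp}2\int_{r_1}^{r_2}|(Z^\pm_{x_0})'|\dd r\le C\eps(1+m^\mp).
\]
So the variation of $Z^\pm_{x_0}$ on $[r_1,r_2]$ is at most $C\eps(1+1/c)$, which is less than $c/4$ for large $|x_0|$. The inequalities in \eqref{eq:claim} are then strict on $[r_1,r_2]$. By continuity, $[r_1,r_2]=[1,R]$, and the claim is proved.

\step{Step 3 (The case $\ell>0$).}
By Step 1 and \eqref{eq:ends}, there is $c>0$ such that the claim applies with $r_*=R$ at all distant points $x_0$. Taking $r=1$ in \eqref{eq:claim} and using \eqref{eq:ends} again, we find that $|z^\pm|\ge c/4$ near infinity. By Remark \ref{rem:one}, $u$ and $b$ are constant.

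\step{Step 4 (The case $\ell=0$).}
We show that in this case neither hypothesis of the theorem can hold. Suppose that both $|z^+(x_0)|$ and $|z^-(x_0)|$ are at least $2c>0$ along a sequence $|x_0|\to\infty$. Then the claim applies with $r_*=1$. By \eqref{eq:ends} and \eqref{eq:claim}, we get $|Z^\pm(|x_0|)|\ge c/4$ far out along the sequence, which contradicts $\ell=0$.

Finally, \eqref{eq:c0} can be written as $c_0=\curl b+\frac12z^+\times z^-$. Taking means, we have
\[
c_0=\langle\curl b\rangle(r)+\tfrac12Z^+(r)\times Z^-(r)+\tfrac12\big\langle(z^+-Z^+(r))\times(z^--Z^-(r))\big\rangle(r).
\]
The first term is $O(\delta(r)/r)$, the second tends to zero because $\ell=0$, and the third is $O(\delta(r)^2)$. Hence $c_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the solution is not constant. Since $|u|,|b|\le\max\{|z^+|,|z^-|\}$, this maximum is at least some $c>0$ near infinity. By Theorem \ref{thm:main2}, $\min\{|z^+|,|z^-|\}\to0$. Thus $|z^+|\ne|z^-|$ outside a large disc. The exterior of a disc is connected, so the same Els\"asser field is the larger one throughout it. The modulus of this field is at least $c$ near infinity, and Remark \ref{rem:one} gives a contradiction.
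\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If the solution is not constant, then $\big||u|-|b|\big|\le\min\{|z^+|,|z^-|\}\to0$ by Theorem \ref{thm:main2}. So $|u|$ and $|b|$ have the same limit, which is zero by Theorem \ref{thm:main}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}
We have not proved the Liouville theorem under \eqref{eq:D} alone. Our results show that a non-constant D-solution, if one exists, satisfies
\[
c_0=0,\qquad\lim_{|x|\to\infty}\min\{|u+b|,|u-b|\}=0,\qquad\liminf_{|x|\to\infty}\big(|u|+|b|\big)=0 .
\]
We do not know whether it must tend to zero. When both fields do tend to zero, our method gives no information and the criteria of \cite{DHS,WW} are not superseded. That case is the planar counterpart of the Liouville problem for three-dimensional Navier--Stokes flows vanishing at infinity \cite[Remark X.9.4]{G}. Note also that \eqref{eq:els} uses the equality of viscosity and resistivity in \eqref{eq:mhd}.

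\appendix
\section{Technical lemmas}\label{sec:app}

The first lemma collects the properties of the smoothed means used above.

\begin{lemma}\label{lm:means}
Let $f$ be smooth with $\nabla f\in L_2(\R^2)$, and let $m:=\langle f\rangle$. Then the following hold.
\begin{enumerate}
\item For $r>0$,
\[
r|m'(r)|+r^2|m''(r)|\le C\|\nabla f\|_{L_2(\{r<|x|<2r\})}.
\]
\item If $\Omega$ is $\Omega(r)$ or $B(8r)$, and $r/4\le t\le4r$, then
\[
|m(t)-m(r)|+\Big(\fint_\Omega|f-m(r)|^2\dd x\Big)^{1/2}\le C\|\nabla f\|_{L_2(\Omega)} .
\]
\item For $r<t$,
\[
|m(t)-m(r)|\le C\sqrt{\log(t/r)}\,\|\nabla f\|_{L_2(\{r<|x|<2t\})}.
\]
Moreover, $\big(\fint_{B(R)}|f|^p\dd x\big)^{1/p}\le C(f,p)\sqrt{\log R}$ for $R\ge2$ and $1\le p<\infty$.
\item For $r>0$ and $\rho=\sqrt{r^2+|x|^2}$,
\[
\int_{\R^2}\Big(\frac{|f-m(\rho)|^2}{\rho^2}+|m'(\rho)|^2\Big)\dd x\le C\|\nabla f\|_2^2 .
\]
For $r_1<r_2$,
\[
\int_{\{r_1/2<|x|<4r_2\}}\frac{|f-m(|x|)|^2}{|x|^2}\dd x\le C\|\nabla f\|^2_{L_2(\{r_1/8<|x|<8r_2\})}.
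\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $m(r)=\int r^{-2}\varphi(x/r)f(x)\dd x$. The $k$-th derivative of the kernel with respect to $r$ is supported in $\{r<|x|<2r\}$ and bounded by $Cr^{-2-k}$. It has zero integral for $k=1,2$. Thus (1) follows from Poincar\'e's inequality.

In (2), the kernels of $m(t)$ and $m(r)$ are supported in $\Omega$. Both means therefore differ from $[f]_\Omega$ by at most $C\|\nabla f\|_{L_2(\Omega)}$, and Poincar\'e's inequality concludes.

The first part of (3) follows from (1) and the Cauchy--Schwarz inequality for the measure $\mathrm dr/r$. The second part follows from the first and the Sobolev--Poincar\'e inequality on $B(2R)$.

For the first bound in (4), split the plane into $B(r)$ and the annuli $\{s<|x|<2s\}$ with $s=2^kr$. On these sets $\rho\in[r,2r]$ and $\rho\in[s,3s]$, respectively. Apply (1) and (2) and sum, using the bounded overlap of the sets $\Omega(s)$. The second bound is obtained in the same way, from a covering with bounded overlap by annuli $\{s/4<|x|<4s\}$ with $s\in[r_1,r_2]$.
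\end{proof}

The second lemma was used to remove the smallness assumption on the drift.

\begin{lemma}[Modification of the drift]\label{lm:modify}
Let $a$ be a smooth divergence-free field with $\nabla a\in L_2(\R^2)$ and $|a|\ge3$ outside some disc. For every $\eps_0>0$ there is a divergence-free $d\in C_0^\infty(\R^2;\R^2)$ such that $|a+d|\ge1$ in $\R^2$ and $\|\nabla(a+d)\|_2\le\eps_0$.
\end{lemma}

\begin{proof}
Let $\kappa>0$. Since $\nabla a\in L_2$, we can choose $R$ such that $|a|\ge3$ for $|x|\ge R$ and
\[
\int_{\{|x|>R\}}|\nabla a|^2\dd x+R\int_{\partial B(R)}|\nabla a|^2\dd s\le\kappa^2 .
\]
Let $\bar a$ be the mean of $a$ over $\partial B(R)$. The field $w(y):=a(Ry)-\bar a$ has zero flux through $\partial B$, and $\|w\|_{H^1(\partial B)}\le C\kappa$. In particular, $|\bar a|\ge3-C\kappa$.

We have $H^1(\partial B)\subset W^{2/3,3}(\partial B)$. By the trace theorem and the solvability of the divergence equation \cite[Section III.3]{G}, $w|_{\partial B}$ has a divergence-free extension $W$ with $\|W\|_{W^{1,3}(B)}\le C\kappa$. Consequently,
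\[
\|W\|_{L_\infty(B)}+\|\nabla W\|_{L_2(B)}\le C\kappa .
\]
Define $\hat a:=\bar a+W(\cdot/R)$ in $B(R)$ and $\hat a:=a$ elsewhere. For small $\kappa$ we have $|\hat a|\ge2$ and $\|\nabla\hat a\|_2\le\eps_0/2$. The difference $\hat a-a$ is divergence free, has compact support and belongs to $W^{1,3}(\R^2)$. Its mollifications converge to it uniformly and in $H^1$, so a sufficiently fine mollification can be taken as $d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CLMS} R. Coifman, P.-L. Lions, Y. Meyer and S. Semmes, \emph{Compensated compactness and Hardy spaces}, J. Math. Pures Appl. (9) \textbf{72} (1993), 247--286.

\bibitem{DHS} N. De Nitti, F. Hounkpe and S. Schulz, \emph{On Liouville-type theorems for the 2D stationary MHD equations}, Nonlinearity \textbf{35} (2022), 870--888; arXiv:2103.00551.

\bibitem{E} W. M. Els\"asser, \emph{The hydromagnetic equations}, Phys. Rev. \textbf{79} (1950), 183.

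\bibitem{G} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems}, 2nd ed., Springer, New York, 2011.

\bibitem{GW} D. Gilbarg and H. F. Weinberger, \emph{Asymptotic properties of steady plane solutions of the Navier--Stokes equations with bounded Dirichlet integral}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{5} (1978), 381--404.

\bibitem{GKR} J. Guillod, M. Korobkov and X. Ren, \emph{Existence and uniqueness for plane stationary Navier--Stokes flows with compactly supported force}, arXiv:2111.11042.

\bibitem{K} T. Kato, \emph{Schr\"odinger operators with singular potentials}, Israel J. Math. \textbf{13} (1972), 135--148.

\bibitem{KNSS} G. Koch, N. Nadirashvili, G. Seregin and V. \v Sver\'ak, \emph{Liouville theorems for the Navier--Stokes equations and applications}, Acta Math. \textbf{203} (2009), 83--105.

\bibitem{KR} M. Korobkov and X. Ren, \emph{On basic velocity estimates for the plane steady-state Navier--Stokes system and its applications}, arXiv:2405.17884.

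\bibitem{L} J. Leray, \emph{\'Etude de diverses \'equations int\'egrales non lin\'eaires et de quelques probl\`emes que pose l'hydrodynamique}, J. Math. Pures Appl. \textbf{12} (1933), 1--82.

\bibitem{LP} Z. Li and X. Pan, \emph{Liouville theorem of the 3D stationary MHD system: for D-solutions converging to non-zero constant vectors}, NoDEA Nonlinear Differential Equations Appl. \textbf{28} (2021).

\bibitem{MZ} N. G. Meyers and W. P. Ziemer, \emph{Integral inequalities of Poincar\'e and Wirtinger type for BV functions}, Amer. J. Math. \textbf{99} (1977), 1345--1360.

\bibitem{W} W. Wang, \emph{Liouville-type theorems for the planer stationary MHD equations with growth at infinity}, arXiv:1903.05989.

\bibitem{WW} W. Wang and Y. Wang, \emph{Liouville-type theorems for the stationary MHD equations in 2D}, Nonlinearity \textbf{32} (2019), 4483--4505.

\bibitem{WY} W. Wang and G. Yang, \emph{Liouville type theorems for the 3D stationary MHD and Hall-MHD equations with non-zero constant vectors at infinity}, arXiv:2404.18051.

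\bibitem{Z} V. V. Zhikov, \emph{Remarks on the uniqueness of a solution of the Dirichlet problem for second-order elliptic equations with lower-order terms}, Funct. Anal. Appl. \textbf{38} (2004), 173--183.

\end{thebibliography}

\end{document}
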